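\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Hn}{\mathbb R^{1+n}_+}
\newcommand{\V}{\mathcal V}
\newcommand{\gm}{\nabla_{\mu}}
\newcommand{\gt}{\nabla_{t,\mu}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\ind}{\mathbf 1}
\begin{document}
\title[Well-posedness for singular Schr\"odinger equations]{A short proof of well-posedness for singular Schr\"odinger equations with block structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

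\begin{abstract}
We give a short proof of the four main theorems of Dumont--Morris on Schr\"odinger equations $-\dvg(A\nabla u)+aVu=0$ in $\Hn$ with complex block coefficients and reverse H\"older potentials. These are the Riesz transform bounds and the results on the Dirichlet, Regularity and Neumann problems. We obtain the full ranges of exponents, including $p\le 1$. Two elementary lemmas on tent spaces replace the identification of operator-adapted Hardy spaces, and uniqueness is proved by odd reflection. The argument also gives uniqueness for the Neumann problem at $p=1$, and it shows that the reverse nontangential bounds at $p=1$ do not require $V\in RH^\infty$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $n\ge3$. This paper concerns the equation
\begin{equation}\label{eq:pde}
\mathscr Hu:=-\partial_t(A_{\perp\perp}\partial_tu)-\dvg_x(A_{\parallel\parallel}\nabla_xu)+aVu=0\quad\text{in }\Hn.
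\end{equation}
The complex scalars $A_{\perp\perp},a$ and the complex $n\times n$ matrix $A_{\parallel\parallel}$ are bounded measurable functions of $x$ alone. The potential $V=V(x)\ge0$ lies in $RH^q$ for some $q\ge\max\{\frac n2,2\}$, that is, $(\fint_BV^q)^{1/q}\lesssim\fint_BV$ for all balls $B$. Put
\[
\gm f:=(\nabla_xf,V^{1/2}f),\qquad \gt u:=(\partial_tu,\gm u),\qquad \mathcal A:=\operatorname{diag}(A_{\parallel\parallel},a),\qquad b:=A_{\perp\perp}^{-1}.
\]
Ellipticity means that $\operatorname{Re}A_{\perp\perp}\ge\lambda$ and $\operatorname{Re}\langle\mathcal A\gm f,\gm f\rangle\ge\lambda\norm{\gm f}_2^2$ for some $\lambda>0$ and all $f\in C_c^\infty(\Rn)$. These hypotheses are in force throughout. A weak solution is a distributional solution of \eqref{eq:pde} with $u,\gt u\in L^2_{\rm loc}$.

Shen \cite{Sh} solved the Neumann problem for $-\Delta+V$ with $V\in RH^\infty$. For \eqref{eq:pde}, the $L^2$ theory is due to Morris--Turner \cite{MT}, and the $L^p$ theory for $V\equiv0$ is the subject of the monograph by Auscher--Egert \cite{AE}. Dumont--Morris \cite{DM} obtained the $L^p$ theory for general $V$ by adapting that monograph. Theirs is the only proof we know of, and our aim is to give a simpler one.

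We first set up the statements. Let $\V^{1,2}:=\{f\in L^2:\gm f\in L^2\}$. Define $L:=\gm^*\mathcal A\gm$ and $H_0:=\gm^*\gm=-\Delta+V$ by their forms on $\V^{1,2}$, and let $H:=bL$. Then \eqref{eq:pde} reads $\partial_t^2u=Hu$. The Riesz transform is $R_H:=\gm H^{-1/2}$. For $h\in L^2$ and $f\in\V^{1,2}$, set
\[
\mathcal M_Vh:=\sup_{t>0}|e^{-tH_0}h|,\qquad \norm h_{H^p_V}:=\norm{\mathcal M_Vh}_p,\qquad \norm f_{\dot H^{1,p}_V}:=\norm{H_0^{1/2}f}_{H^p_V}.
\]
For $p>1$ we have $\norm h_{H^p_V}\eqsim\norm h_p$, and we put $H^p_V:=L^p$ and $\dot\V^{1,p}:=\{f\in L^1_{\rm loc}:\gm f\in L^p\}$. The spaces $H^1_V$ and $\dot H^{1,p}_V$, for $\frac n{n+1}<p\le1$, consist of the limits in $L^1$ and $L^{p^*}$, respectively, of Cauchy sequences $(f_k)$ for the above quasinorms. Such a limit has quasinorm $\inf\lim_k\norm{f_k}$, the infimum being over those sequences. Here $1/p_*=1/p+1/n$ and $1/p^*=1/p-1/n$, with $p^*=\infty$ if $p\ge n$. Let $\mathcal I(V)$ be the set of $p\in(\frac n{n+1},1]$ such that $\norm f_{\dot H^{1,p}_V}\lesssim\norm{\gm f}_{H^p_V}$ on $\V^{1,2}$.

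Write $J_t:=(1+t^2H)^{-1}$. The critical numbers $p_\pm=p_\pm(H)$ are the endpoints of the largest open interval around $2$ in $(\frac n{n+1},\infty)$ on which $\norm{b^{-1}J_tbh}_{H^p_V}\lesssim\norm h_{H^p_V}$ for all $h\in L^2$ and $t>0$. Likewise, $q_+=q_+(H)$ is the supremum of the $p\ge2$ for which $t\gm J_t$ is uniformly bounded on $L^p$.

With $W(t,x):=(\frac t2,2t)\times B(x,t)$, let
\[
N_*F(x):=\sup_{t>0}\Big(\fint_{W(t,x)}|F|^2\Big)^{1/2},\qquad SF(x):=\Big(\iint_{|x-y|<t}|F(t,y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
\]
Say that $F$ has \emph{trace} $f$ if $\fint_{W(t,x)}|F-f(x)|\to0$ as $t\to0$ for almost every $x$. Each boundary value problem asks for a weak solution $u$ of \eqref{eq:pde}, subject to the following conditions:
\begin{itemize}[leftmargin=4em]
\item[$(\mathcal D)_p$] $N_*u\in L^p$ and $u$ has trace $f$, where $f\in bH^p_V$;
\item[$(\mathcal R)_p$] $N_*(\gt u)\in L^p$ and $u$ has trace $f$, where $f\in\dot\V^{1,p}$ if $p>1$ and $f\in\dot H^{1,p}_V$ if $p\le1$;
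\item[$(\mathcal N)_p$] $N_*(\gt u)\in L^p$ and $A_{\perp\perp}\partial_tu$ has trace $h$, where $h\in H^p_V$.
\end{itemize}
A problem is \emph{well-posed} if every datum has exactly one solution (modulo constants for $(\mathcal N)_p$ when $V\equiv0$). The following results contain Theorems 1.1--1.4 of \cite{DM}.

\begin{thm}\label{thm:riesz}
If $p\in(p_-,q_+)\cap(1,2q]$, then $R_H$ is bounded on $L^p$.
\end{thm}

\begin{thm}\label{thm:D}
If $p\ge1$ and $p_-<p<p_+^*$, then $(\mathcal D)_p$ is well-posed, and
\[
\norm{N_*u}_p\eqsim\norm{b^{-1}f}_{H^p_V}\eqsim\norm{S(t\gt u)}_p.
\]
\end{thm}

\begin{thm}\label{thm:R}
If $(p_-\vee1)_*<p<q_+$ and $p\le2q$, then $(\mathcal R)_p$ is well-posed, and
\begin{align*}
\norm{N_*(\gt u)}_p\eqsim\norm{S(t\gt\partial_tu)}_p&\eqsim\norm{\gm f}_p&&\text{if }p>1,\\
\norm{N_*(\gt u)}_p\lesssim\norm{S(t\gt\partial_tu)}_p&\lesssim\norm f_{\dot H^{1,p}_V}&&\text{if }p\le1.
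\end{align*}
The last three quantities are comparable if $p\in\mathcal I(V)$ and $p>\frac n{n+\delta/2}$, where $\delta:=2-\frac nq$.
\end{thm}

\begin{thm}\label{thm:N}
If $p_-<p<q_+$ and $1\le p\le2q$, then $(\mathcal N)_p$ is well-posed, and
\[
\norm{N_*(\gt u)}_p\eqsim\norm h_{H^p_V}\eqsim\norm{S(t\gt\partial_tu)}_p.
\]
\end{thm}

For $p\le1$ these statements are slightly stronger than those in \cite{DM}. There, the reverse nontangential bounds need $q=\infty$, solvability of $(\mathcal N)_1$ needs $1\in\mathcal I(V)$, and uniqueness for $(\mathcal N)_1$ is left open.

Like Dumont--Morris, we start from the $L^2$ estimates of \cite{MT}, published facts about the unperturbed operator $H_0$, and general real-variable tools. These are stated in Section~\ref{sec:quoted}. No result of \cite{DM} or \cite{AE} is assumed. The simplification comes from four changes.

\begin{enumerate}[leftmargin=2em]
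\item For $p<2$, we expand the datum by a reproducing formula for $H_0$, apply a function of $t^2H$, and split the scales at $s=t$. One part is a Hardy-type averaging operator and the other is controlled on tent atoms. This single argument (Proposition~\ref{prop:analysis}) covers Dirichlet and Regularity data on both sides of $p=1$. It replaces the Calder\'on--Zygmund--Sobolev decomposition, the iterated weak-type estimates and the Hardy--Sobolev atoms of \cite{DM}. The hypothesis $p_-<1$ enters through H\"older's inequality, so neither interpolation nor duality for $H^p_V$ is needed.
\item For $p>2$, the cancellation bound behind the Riesz transform estimate in \cite[Section 5.2]{DM} is read off from the identity $1=J_t(1+t^2baV)$.
\item All reverse estimates for $p\le1$ come from one pointwise inequality (Proposition~\ref{prop:rev}). We use no molecules for $H^p_V$, no critical radius function and no fundamental solution.
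\item A solution with zero trace extends oddly in $t$ and must be a polynomial in $t$. A resolvent bound shows that its leading coefficient vanishes. This replaces the representation formulas and cut-off estimates of \cite[Section 10]{DM} and \cite[Chapters 20--21]{AE}.
\end{enumerate}

Several ideas are borrowed. The splitting in (1) is a version of the high and low frequency splitting of Frey--McIntosh--Portal \cite{FMP} for perturbations of constant coefficient Dirac operators. Lemma~\ref{lem:schur} rests on a maximal inequality of the kind used by Frazier--Jawerth \cite{FJ}, and much more general operators on tent spaces are treated in \cite{AKMP,AHLR}. The iteration in Lemma~\ref{lem:gain} is in the spirit of Nash \cite{Na}. The scheme for the Riesz transform is from \cite{ACDH}. Pairing a cancellation bound with the Fefferman--Phong inequality is due to \cite{DM}, as is the reduction of Neumann uniqueness to the other two problems. Lemmas~\ref{lem:local} and \ref{lem:model} and the statements in Section~\ref{sec:poisson} have counterparts in \cite{AS,AE,DM}, and the duality arguments and integrations by parts in Section~\ref{sec:reverse} come from \cite{AE}. Reflection and iteration of Caccioppoli's inequality are classical.

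Sections~\ref{sec:prelim} and \ref{sec:crit} collect the tools. Sections~\ref{sec:riesz}--\ref{sec:poisson} contain the estimates and prove Theorem~\ref{thm:riesz}. Theorems~\ref{thm:D} and \ref{thm:R} are proved in Sections~\ref{sec:exist} and \ref{sec:unique}, and Theorem~\ref{thm:N} in Section~\ref{sec:neumann}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $h_E:=\fint_Eh$, $\norm h_{r,E}:=(\fint_E|h|^r)^{1/r}$ and $M_rh(x):=\sup_{B\ni x}\norm h_{r,B}$. The tent space $T^p$ has quasinorm $\norm{SF}_p$. Put $\Lambda:=H^{1/2}$ and $\Lambda_0:=H_0^{1/2}$. Fix $\omega<\frac\pi2$ so that the numerical ranges of $b^{-1}$ and $L$ lie in $\{|\arg z|\le\omega\}$, and a sector $\Sigma:=\{|\arg z|<\omega_1\}$ with $\omega<\omega_1<\frac\pi2$. The operator $H^\sharp:=\bar bL^*=\bar bH^*\bar b^{-1}$ satisfies the same hypotheses as $H$, and $p_-(H^\sharp)\vee1=p_+(H)'$ by duality.

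\subsection{Reverse H\"older weights}
Reverse H\"older weights are doubling and their exponent self-improves. Given $p$, we may therefore increase $q$ slightly, or replace $q=\infty$ by a large number. So we assume that $\frac n2<q<\infty$, and that $p<2q$ wherever $p\le2q$ is required. In particular $\frac n{n+\delta/2}<1$.

Part (i) of the next lemma is the basic Fefferman--Phong inequality, cf.\ \cite[Lemma 2.1]{AB}.

\begin{lem}\label{lem:FP}
\emph{(i)} If $B$ has radius $t$, then $\min\{t^{-1},(V_B)^{1/2}\}|f_B|\lesssim\fint_B|\gm f|$.

\emph{(ii)} If $1<p\le2q$ and $f\in\dot\V^{1,p}$, then there are $f_k\in C_c^\infty$ (in $C_c^\infty+\C$ if $V\equiv0$) with $f_k\to f$ in $L^1_{\rm loc}$ and $\gm f_k\to\gm f$ in $L^p$.
\end{lem}
\begin{proof}
(i) Assume $V_B>0$. The set $G:=\{y\in B:V(y)\ge\frac12V_B\}$ carries at least half of $\int_BV$, so $|G|\gtrsim|B|$ by the reverse H\"older inequality. Hence
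\[
|f_B|\le\fint_G|f-f_B|+\fint_G|f|\lesssim t\fint_B|\nabla f|+(V_B)^{-1/2}\fint_BV^{1/2}|f|.
\]
(ii) Let $C_R:=\{R<|x|<2R\}$. If $V\not\equiv0$, then $R^2V_{B(0,R)}\gtrsim R^{2-n/q}\norm V_{L^q(B(0,R))}\to\infty$. Cover $C_R$ by boundedly many balls of radius $R/2$ centred in it. For large $R$, doubling, (i) and Poincar\'e's inequality give $R^{-1}\norm f_{L^p(C_R)}\lesssim\norm{\gm f}_{L^p(|x|>R/2)}\to0$. So smooth cut-offs of $f$ converge to $f$. Now truncate in height and mollify, using $V^{p/2}\in L^1_{\rm loc}$. If $V\equiv0$, cut off $f-f_{C_R}$ instead and add the constant back.
\end{proof}

\subsection{Quoted results}\label{sec:quoted}
\begin{enumerate}[label=(\Alph*),leftmargin=2.2em,itemsep=3pt]
\item \emph{The $L^2$ theory} (\cite[Theorem 3.2, Corollary 3.21]{MT}, and \cite{AKM} for $V\equiv0$). The operator $\Lambda$ is injective and has a bounded $H^\infty(\Sigma)$-calculus on $L^2$. Its domain is $\V^{1,2}$ and $\norm{\Lambda f}_2\eqsim\norm{\gm f}_2$.

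Thus $\Lambda^{-1}$ extends to a bounded map $L^2\to L^{2^*}$ with $\gm\Lambda^{-1}=R_H$. If $\theta$ is holomorphic on $\Sigma$ and $|\theta(z)|\lesssim|z|\wedge|z|^{-1}$, then by McIntosh's theorem $g\mapsto\theta(t\Lambda)g$ maps $L^2$ to $T^2$, and $F\mapsto\int_0^\infty\theta(s\Lambda)F(s)\frac{ds}s$ maps $T^2$ to $L^2$. Also $\int_0^\infty\theta(s\Lambda)g\frac{ds}s=g\int_0^\infty\theta(s)\frac{ds}s$.

\item \emph{The operator $H_0$.} Its heat kernel is dominated by that of $-\Delta$. If $\phi$ is an even Schwartz function, then the kernel of $\phi(t\Lambda_0)$ is $O(t^{-n}(1+|x-y|/t)^{-N})$ for all $N$, and it vanishes for $|x-y|>t$ if $\hat\phi$ is supported in $(-1,1)$ \cite[Section 2]{SY}. Moreover,
\begin{equation}\label{eq:H0sq}
\norm{t^2H_0e^{-t^2H_0}h}_{T^p}\lesssim\norm h_{H^p_V}\qquad(h\in L^2,\ 0<p\le2).
\end{equation}
See \cite{GY} for $p>1$. For $p\le1$ this is the atomic decomposition in \cite{SY} together with the square function bound on atoms in \cite{DL}. Finally, by \cite[Theorem 1.2]{AB} (classically if $V\equiv0$), $\gm\Lambda_0^{-1}$ is bounded on $L^{2q}$, and
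\begin{equation}\label{eq:H0rev}
\norm{\Lambda_0f}_p\lesssim\norm{\gm f}_p\qquad(f\in C_c^\infty,\ 1<p<2).
\end{equation}

\item \emph{Tent spaces} \cite{CMS}. For $1<p<\infty$, the dual of $T^p$ is $T^{p'}$. For $1<p<2$, $T^p$ is the real interpolation space $(T^1,T^2)_{2/p',p}$. For $p\le1$, each $F\in T^p\cap T^2$ is a sum $\sum\lambda_kF_k$, convergent in $T^2$, where $\sum|\lambda_k|^p\lesssim\norm F_{T^p}^p$, $F_k$ is supported in $(0,\ell_k)\times B_k$ for a ball $B_k$ of radius $\ell_k$, and $\norm{F_k}_{T^2}\le|B_k|^{1/2-1/p}$. Changing the aperture of the cones or the proportions of the Whitney boxes gives equivalent quasinorms, so $\norm{N_*F}_p\lesssim\norm F_{T^p}$.

\item \emph{Extrapolation} (\cite{ACDH}, in the form of \cite[Theorem 3.7]{AM}). Let $T$ and $A_t$ be bounded on $L^2$, and $2<p<r$. Suppose that $\norm{T(1-A_t)g}_{2,B}\lesssim M_2g(x)$ and $\norm{TA_tg}_{r,B}\lesssim M_2(Tg)(x)$ for all $g\in L^2$, balls $B$ of radius $t$, and $x\in B$. Then $\norm{Tg}_p\lesssim\norm g_p$ for $g\in L^2$.

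\item \emph{Interior estimates} \cite[Lemma 4.2, Propositions 5.1 and 5.2]{MT}. Let $u$ be a weak solution near the closure of $\alpha Q$, where $Q\subset\R^{1+n}$ is a cube of side $\ell$ and $\alpha>1$. Then $\partial_tu$ is also a weak solution, $\ell\norm{\gt u}_{2,Q}\lesssim\norm u_{2,\alpha Q}$, and $\norm u_{2,Q}\lesssim\norm u_{1,\alpha Q}$. We also use the usual Caccioppoli inequality for $Lw=h\in L^2_{\rm loc}(\Rn)$.
\end{enumerate}

\subsection{Off-diagonal estimates}
Let $1\le r_1,r_2\le\infty$. A family of bounded operators $T$ on $L^2$, each with a given scale $t$, is \emph{$(r_1,r_2)$-local} if
\begin{equation}\label{eq:local}
\norm{T(\ind_{Q'}h)}_{r_2,Q}\le C_N\big(1+\dist(Q,Q')/t\big)^{-N}\norm h_{r_1,Q'}
\end{equation}
for all $N$ and all cubes $Q,Q'$ of side $t$, with $C_N$ uniform over the family. We say \emph{local} for $(2,2)$-local. Summation over a grid of cubes and the Riesz--Thorin theorem give the following standard rules.
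\begin{enumerate}[label=(L\arabic*),leftmargin=2.8em]
\item One may increase $r_1$ and decrease $r_2$. The adjoints are $(r_2',r_1')$-local. Composing with an $(r_2,r_3)$-local family at the same scale gives an $(r_1,r_3)$-local family.
\item For $r_1\le r_2$, \eqref{eq:local} is equivalent to $\norm{\ind_ET\ind_{E'}}_{r_1\to r_2}\lesssim t^{n/r_2-n/r_1}(1+\dist(E,E')/t)^{-N}$ for all $N$ and all sets $E,E'$. So if $T$ is $(r_1,r_2)$-local at a scale $s\le t$, then $(s/t)^{n/r_1-n/r_2}T$ is $(r_1,r_2)$-local at scale $t$.
\item If in addition \eqref{eq:local} holds for $(\tilde r_1,\tilde r_2)$ with $N=0$ and constant $\varepsilon$, and $0\le\vartheta<1$, then $\varepsilon^{-\vartheta}T$ is local for the exponents with reciprocals $(1-\vartheta)/r_i+\vartheta/\tilde r_i$.
\item For balls $B$ of radius comparable to $t$, $\norm{Th}_{r_2,B}\lesssim\sum_{j\ge0}2^{-jN}\norm h_{r_1,2^jB}$ for all $N$.
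\end{enumerate}
Call $h$ \emph{tempered} if $\norm h_{L^2(B(0,R))}$ grows at most polynomially in $R$. By (L4), local operators act on tempered functions, and identities between local operators remain valid there.

\subsection{Two lemmas on tent spaces}
Let $E_sh(x):=\norm h_{2,B(x,s)}$, so that $(SF)^2$ is a constant multiple of $\int_0^\infty(E_sF(s))^2\frac{ds}s$.

\begin{lem}\label{lem:schur}
Let $1\le r\le2$ and $0<p<\infty$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=2.2em]
\item If $T$ is $(r,r_2)$-local at scale $t$, $0<s\le t$ and $0<\rho\le r$, then
\[
\norm{Th}_{r_2,B(x,t)}\lesssim(t/s)^{n/\rho-n/r}M_\rho(E_sh)(x).
\]
\item If $K(t,s)$, $s<t$, is $(r,2)$-local at scale $t$, $\gamma>0$ and $\frac1p<\frac1r+\frac\gamma n$, then the operator $F\mapsto\int_0^t(s/t)^\gamma K(t,s)F(s)\frac{ds}s$ is bounded on $T^p$.
\item If $T_t$ is local at scale $t$, then $F\mapsto T_tF(t)$ is bounded on $T^p$.
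\end{enumerate}
\end{lem}
\begin{proof}
For $R\ge s$, cover $B(x,R)$ by disjoint cubes $Q\subset B(x,2R)$ of diameter $s$. Since $\norm h_{r,Q}\lesssim\inf_QE_sh$ and $\ell^\rho\subset\ell^r$,
\[
\norm h_{r,B(x,R)}\lesssim(s/R)^{n/r}\Big(\sum_Q\norm h_{r,Q}^\rho\Big)^{1/\rho}\lesssim(R/s)^{n/\rho-n/r}M_\rho(E_sh)(x).
\]
Now (i) follows from (L4). For (ii), choose $\rho<p\wedge r$ with $\varepsilon:=\gamma+n/r-n/\rho>0$. By (i), the image $G$ of $F$ satisfies
\[
E_tG(t)\lesssim\int_0^t(s/t)^\varepsilon M_\rho(E_sF(s))\frac{ds}s.
\]
Apply Hardy's inequality in $L^2(\frac{dt}t)$ and then the Fefferman--Stein maximal inequality \cite{FS} in $L^{p/\rho}(\Rn;L^{2/\rho}(\frac{ds}s))$. Part (iii) follows in the same way from (i) with $s=t$ and $r=2$.
\end{proof}

\begin{lem}\label{lem:atoms}
Let $\mathcal T:T^2\to L^2$ be sublinear and bounded. Suppose that
\begin{equation}\label{eq:tails}
\norm{\mathcal TF}_{L^{2,\infty}(\Rn\setminus2^jB)}\le C_N2^{-jN}\norm F_{T^2}\qquad(j\ge3,\ N\ge1)
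\end{equation}
whenever $B$ is a ball of radius $\ell$ and $F$ is supported in $(0,\ell)\times B$. Then $\norm{\mathcal TF}_p\lesssim\norm F_{T^p}$ for all $F\in T^2$ and $0<p\le2$.
\end{lem}
\begin{proof}
Let $p\le1$. Use $\norm h_{L^p(E)}\lesssim|E|^{1/p-1/2}\norm h_{L^{2,\infty}(E)}$ on $8B$ and on the annuli $2^{j+1}B\setminus2^jB$. This bounds $\norm{\mathcal TF_k}_p$ uniformly for the atoms in (C), and we may sum since the decomposition converges in $T^2$. Real interpolation gives $1<p<2$.
\end{proof}

\begin{cor}\label{cor:carleson}
If $T_t$ is local and $\norm{T_tg}_{T^2}\lesssim\norm g_2$, then $\norm{T_tg}_{T^p}\lesssim\norm g_p$ for $2\le p<\infty$.
\end{cor}
\begin{proof}
The adjoint $F\mapsto\int_0^\infty T_t^*F(t)\frac{dt}t$ satisfies \eqref{eq:tails}, since by (L2) the left side is at most a multiple of $\int_0^\ell(t/2^j\ell)^N\norm{F(t)}_2\frac{dt}t$. Hence it maps $T^{p'}$ to $L^{p'}$.
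\end{proof}

\section{Critical numbers and resolvent bounds}\label{sec:crit}
We use three classes of holomorphic functions $\theta$ on $\Sigma$, all of which are $O(|z|^{-N})$ for every $N$ on $|z|\ge1$. They differ on $|z|\le1$, where
\begin{itemize}
\item $\theta\in\Psi$ if $\theta(z)=O(|z|^N)$ for every $N$;
\item $\theta\in\Psi_1$ if $\theta(z)=O(|z|)$;
\item $\theta\in\Phi$ if there is a polynomial $P$ with $\theta(z)=P(z^2)+O(|z|^N)$ for every $N$.
\end{itemize}
Each class is stable under multiplication by $1+z^2$. Fix $\psi(z):=ce^{-z-1/z}\in\Psi$ with $\int_0^\infty\psi(s)\frac{ds}s=1$, and
\[
\varphi(z):=\int_1^\infty\psi(sz)\frac{ds}s=1-\int_0^1\psi(sz)\frac{ds}s\in\Phi.
\]

\begin{lem}\label{lem:local}
Let $\theta\in\Phi$. The following hold at scale $t$, with uniform constants when $\theta$ ranges over a bounded subset of $\Psi$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=2.2em]
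\item $J_t$ is $(2,2^*)$-local and $(2_*,2)$-local, so $p_-<2<p_+$. Also $t\gm J_t$ and $tJ_tb\gm^*$ are local.
\item If $p_-\vee1<r_1\le2\le r_2<p_+$, then $\theta(t\Lambda)$ and, for all large $m$, $J_t^m$ are $(r_1,r_2)$-local.
\item $q_+\le p_+$, and $t\gm\theta(t\Lambda)$ is $(2,r)$-local for $r=2$ and for $2<r<q_+$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $|\arg\zeta|\le\alpha<\frac\pi2-\omega$. The form of $e^{-i\arg\zeta}(b^{-1}+\zeta^2L)$ is uniformly coercive for the norm $\norm w_2+|\zeta|\norm{\gm w}_2$. It stays so after conjugation by $e^\eta$, if $\eta$ is real and bounded with $|\nabla\eta|\le\varepsilon/|\zeta|$ and $\varepsilon$ is small. Thus
\[
\norm{e^\eta J_\zeta h}_2+|\zeta|\norm{e^\eta\gm J_\zeta h}_2\lesssim\norm{e^\eta h}_2.
\]
Taking $\eta$ to be $\varepsilon/|\zeta|$ times a truncated distance function shows that $J_\zeta$ and $\zeta\gm J_\zeta$ are local at scale $|\zeta|$. Sobolev's inequality on cubes and duality with $H^\sharp$ give the rest.

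(ii) Fix $r_3\in(r_2,p_+)$ and interpolate the $(2,2^*)$-locality of $J_t$ with its boundedness on $L^{r_3}$. For $2\le r\le r_2$, this makes $J_t$ $(r,\tilde r)$-local with $1/r-1/\tilde r$ bounded below by a positive constant. So a power of $J_t$ is $(2,r_2)$-local. By duality a power is $(r_1,2)$-local, and the claim for $J_t^m$ follows.

Given $N$, subtract from $\theta$ a polynomial in $(1+z^2)^{-1}$ so that the remainder $\theta_N$ is $O(|z|^{N+1}\wedge|z|^{-1})$. The Cauchy integral expresses $\theta_N(t\Lambda)$ through the $J_\zeta$. Between sets at distance $d$, its $L^2$ norm is therefore at most a multiple of
\[
\int_0^\infty\min\{(t/\tau)^{N+1},\tau/t\}(1+d/\tau)^{-N}\frac{d\tau}\tau\lesssim(1+d/t)^{-N}.
\]
So $\theta(t\Lambda)$ is local. Apply this to $\tilde\theta:=(1+z^2)^{2m}\theta$ and write $\theta(t\Lambda)=J_t^m\tilde\theta(t\Lambda)J_t^m$.

(iii) By (i) and (L3), $t\gm J_t$ is $(r,r)$-local. Then so is $J_t$, because $\norm w_{r,Q}\lesssim\norm w_{2,Q}+t\norm{\nabla w}_{r,Q}$ on cubes of side $t$. Hence $q_+\le p_+$. Finally, factor $t\gm J_t$ out of $t\gm\theta(t\Lambda)$ and use (ii).
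\end{proof}

\begin{lem}\label{lem:tempered}
If $w$, $\gm w$ and $h$ are tempered and $Lw=b^{-1}h$ weakly, then $w=J_t(w+t^2h)$.
\end{lem}
\begin{proof}
Let $\chi$ be a standard cut-off for $B(0,R)$. Then
\[
(b^{-1}+t^2L)(\chi w)=b^{-1}\chi(w+t^2h)-t^2A_{\parallel\parallel}\nabla w\cdot\nabla\chi-t^2\dvg(wA_{\parallel\parallel}\nabla\chi).
\]
Apply $(b^{-1}+t^2L)^{-1}=J_tb$ and let $R\to\infty$. The last two terms vanish on $B(0,R)$, so by Lemma~\ref{lem:local}(i) their contributions tend to $0$ in $L^2_{\rm loc}$.
\end{proof}

\begin{lem}\label{lem:model}
If $H=bH_0$, then $p_+=\infty$ and $p_-\le1$.
\end{lem}
\begin{proof}
Here $J_t=(1+t^2H_0)^{-1}\big(b^{-1}+(1-b^{-1})J_t\big)$. The first factor is dominated by $(1-t^2\Delta)^{-1}$, so it is $(r_1,r_2)$-local when $0\le1/r_1-1/r_2\le1/n$. Fix $r\in[2,\infty)$. As $J_t$ is $(r,2)$-local, finitely many uses of the identity show that it is $(r,r)$-local. Duality gives $p_-\le1$.
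\end{proof}

\section{Riesz transform bounds for $p>2$}\label{sec:riesz}
\begin{lem}\label{lem:key}
Let $r=2$, or let $2<r<q_+$ with $r\le2q$. If $g\in L^2$, $B$ has radius comparable to $t$ and $x\in B$, then
\[
\norm{R_H\varphi(t\Lambda)g}_{r,B}\lesssim M_{2_*}(R_Hg)(x).
\]
\end{lem}
\begin{proof}
Put $f:=\Lambda^{-1}g$ and $T:=\gm\varphi(t\Lambda)$. Then $R_Hg=\gm f$ and $R_H\varphi(t\Lambda)g=T(f-f_B)+f_BT1$. By Lemma~\ref{lem:local}(iii), (L4), the Sobolev--Poincar\'e inequality and telescoping,
\[
\norm{T(f-f_B)}_{r,B}\lesssim t^{-1}\sum_j2^{-jN}\norm{f-f_B}_{2,2^jB}\lesssim M_{2_*}(\nabla f)(x).
\]
Also $\norm{T1}_{r,B}\lesssim t^{-1}$. It remains to prove
\begin{equation}\label{eq:cancel}
\norm{T1}_{r,B}\lesssim(V_B)^{1/2}+tV_B,
\end{equation}
since then $\norm{T1}_{r,B}\lesssim\min\{t^{-1},(V_B)^{1/2}\}$ and Lemma~\ref{lem:FP}(i) controls $f_BT1$.

As $q\ge2$, the function $V$ is tempered, and Lemma~\ref{lem:tempered} gives $(1-J_s)1=s^2J_s(baV)$. Let $\theta(z):=\psi(z)/z^2$. Applying $(1+s^2H)\theta(s\Lambda)$ yields $\psi(s\Lambda)1=s^2\theta(s\Lambda)(baV)$. Locality and strong convergence on $L^2$ imply that $\varphi(\varepsilon\Lambda)1\to1$ in $L^2_{\rm loc}$ as $\varepsilon\to0$. Hence $\varphi(t\Lambda)1=1-\int_0^t\psi(s\Lambda)1\frac{ds}s$, and
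\[
T1=(0,V^{1/2})-\int_0^ts\gm\theta(s\Lambda)(baV)\,ds.
\]
We have $\norm{V^{1/2}}_{r,B}\lesssim(V_B)^{1/2}$ because $r\le2q$. The operator $s\gm\theta(s\Lambda)$ is $(q\wedge r,r)$-local at scale $s$, and $\frac n{q\wedge r}-\frac nr\le\frac n{2q}<1$. By (L2), (L4) and doubling, the integral contributes at most a multiple of
\[
\int_0^t(t/s)^{n/(2q)}ds\,\sum_j2^{-jN}\norm V_{q,2^jB}\lesssim tV_B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz} for $p>2$]
The operator $R_H(1-\varphi(t\Lambda))$ is uniformly bounded on $L^2$. It equals $\int_0^ts\gm\theta(s\Lambda)\frac{ds}s$ with $\theta(z):=\psi(z)/z$, so its norm between sets at distance $d\ge t$ is $O((t/d)^N)$. Thus it is local. By (L4) and Lemma~\ref{lem:key}, (D) applies with $T=R_H$, $A_t=\varphi(t\Lambda)$ and $p<r<q_+\wedge2q$.
\end{proof}

\section{Square function bounds for $p<2$}\label{sec:square}
Fix an even Schwartz function $\phi_1\ge0$ with $\hat\phi_1$ supported in $(-1,1)$, normalised so that $\phi(z):=z^2\phi_1(z)$ has $\int_0^\infty\phi(s)\frac{ds}s=1$. By (B), $\phi(s\Lambda_0)$ is $(r,r)$-local for all $r$ at every scale $t\ge s$, and it enlarges supports by at most $s$.

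\begin{lem}\label{lem:gain}
Let $p_-<p<2$ and $p\ge1$. There are $m\in\mathbb N$, $r\in(1,2)$ and $\gamma>0$ with $\frac1p<\frac1r+\frac\gamma n$ such that $(t/s)^\gamma J_t^mb\phi(s\Lambda_0)$, $s\le t$, is $(r,2)$-local at scale $t$. Moreover, $\norm{J_1^mh}_2\lesssim\norm h_p$ for $h\in L^2$.
\end{lem}
\begin{proof}
Write $K:=J_t^mb\phi(s\Lambda_0)$.

\emph{Case 1: $p>1$.} Choose $r_0\in(p_-\vee1,p)$. For large $m$, Lemma~\ref{lem:local}(ii) gives the last assertion and shows that $K$ is $(r_0,2)$-local. Also $\norm K_{2\to2}\lesssim s/t$, since
\[
J_tb\phi(s\Lambda_0)=\frac st\,(tJ_tb\gm^*)\big(s\gm\phi_1(s\Lambda_0)\big).
\]
Now (L3) gives the claim with $r=p$.

\emph{Case 2: $p=1$.} Choose $p_0\in(p_-,1)$ and put $\kappa:=\frac n{p_0}-\frac n2>\frac n2$, $\vartheta:=(1+\kappa)^{-1}$ and $T:=b^{-1}J_tb$. For $k\in L^2$, H\"older's inequality for $\mathcal M_V(Tk)$ and Lemma~\ref{lem:local}(i) give
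\[
\norm{Tk}_2\lesssim\norm{Tk}_{H^{p_0}_V}^\vartheta\norm{Tk}_{2^*}^{1-\vartheta}\lesssim\big(t^{-\kappa}\norm k_{H^{p_0}_V}\big)^\vartheta\norm k_2^{1-\vartheta}.
\]
Iterating, with $\varepsilon:=(1-\vartheta)^m$,
\begin{equation}\label{eq:nash}
\norm{T^mk}_2\lesssim\big(t^{-\kappa}\norm k_{H^{p_0}_V}\big)^{1-\varepsilon}\norm k_2^\varepsilon.
\end{equation}
Take $k=\phi(s\Lambda_0)h$, with $h$ supported in a cube of side $s$ and centre $x_0$. We have $\norm k_\infty\lesssim s^{-n}\norm h_1$ and $e^{-\tau^2H_0}k=(s/\tau)^2(\tau^2H_0e^{-\tau^2H_0})\phi_1(s\Lambda_0)h$. The kernel bounds in (B) then yield
\[
\mathcal M_Vk(x)\lesssim s^2(s+|x-x_0|)^{-n-2}\norm h_1.
\]
So $\norm k_2\lesssim s^{-n/2}\norm h_1$ and $\norm k_{H^{p_0}_V}\lesssim s^{\kappa-n/2}\norm h_1$. Insert these in \eqref{eq:nash} and sum over a grid of cubes to get
\begin{equation}\label{eq:gain}
\norm K_{1\to2}\lesssim(s/t)^{\gamma_0}t^{-n/2},\qquad\gamma_0:=(1-\varepsilon)\kappa-\tfrac n2,
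\end{equation}
where $\gamma_0>0$ for large $m$. Since $K$ is local, (L3) gives the claim with $\gamma=(\frac2r-1)\gamma_0$ and $r$ close to $1$.

Finally, $J_1^mb=J_1^mb\phi_0(\Lambda_0)+\int_0^1J_1^mb\phi(s\Lambda_0)\frac{ds}s$, where $\phi_0(z):=1-\int_0^1\phi(sz)\frac{ds}s$ is an even Schwartz function. Both terms map $L^1$ to $L^2$, by (B) and \eqref{eq:gain}.
\end{proof}

\begin{prop}\label{prop:analysis}
Let $p<2$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=2.2em]
\item If $p>p_-$ and $p\ge1$, then $\norm{\psi(t\Lambda)g}_{T^p}\lesssim\norm{b^{-1}g}_{H^p_V}$ for $g\in L^2$.
\item If $p>(p_-\vee1)_*$, then $\norm{\psi(t\Lambda)\Lambda f}_{T^p}\lesssim\norm{\Lambda_0f}_{H^p_V}$ for $f\in\V^{1,2}$.
\end{enumerate}
\end{prop}
\begin{proof}
In case (i) put $h:=b^{-1}g$ and $P_s:=b\phi(s\Lambda_0)$. In case (ii) put $g:=\Lambda f$, $h:=\Lambda_0f$ and $P_s:=s\Lambda\phi(s\Lambda_0)$. The operator $\Lambda\Lambda_0^{-1}$ is bounded on $L^2$ by (A). So in both cases the spectral theorem shows that $F\mapsto\int_0^\infty P_sF(s)\frac{ds}s$ maps $T^2$ to $L^2$, and that it takes $F(s)=s^2H_0e^{-s^2H_0}h$ to a fixed positive multiple of $g$. By \eqref{eq:H0sq}, it suffices to bound
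\[
\mathcal KF(t):=\Big(\int_0^t+\int_t^\infty\Big)\psi(t\Lambda)P_sF(s)\frac{ds}s=:\mathcal K_1F(t)+\mathcal K_2F(t)
\]
on $T^p$. Note that $\mathcal K$ is bounded on $T^2$ by (A).

Lemma~\ref{lem:schur}(ii) shows that $\mathcal K_1$ is bounded on both $T^p$ and $T^2$. In case (i), its hypothesis follows by factoring $J_t^m$ out of $\psi(t\Lambda)$ and using Lemma~\ref{lem:gain}. In case (ii),
\begin{equation}\label{eq:kernel}
\psi(t\Lambda)P_s=\frac st\,\big(t\Lambda\psi(t\Lambda)\big)\phi(s\Lambda_0),
\end{equation}
so we may take $\gamma=1$ and $r\in(p_-\vee1,2\wedge p^*)$, by Lemma~\ref{lem:local}(ii).

It follows that $\mathcal K_2=\mathcal K-\mathcal K_1$ is bounded on $T^2$. Let $F$ be supported in $(0,\ell)\times B$, where $B$ has radius $\ell$. Then $\mathcal K_2F(t)=0$ for $t\ge\ell$, and $\phi(s\Lambda_0)F(s)$ is supported in $2B$. For $t<\ell$ and $j\ge3$, the locality of $\psi(t\Lambda)$ and $t\Lambda\psi(t\Lambda)$ gives, in both cases,
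\[
\norm{\mathcal K_2F(t)}_{L^2(\Rn\setminus2^{j-1}B)}\lesssim\Big(\frac t{2^j\ell}\Big)^{N+2}\int_t^\ell\frac st\norm{F(s)}_2\frac{ds}s\lesssim2^{-jN}\frac t\ell\norm F_{T^2}.
\]
Hence $F\mapsto S(\mathcal K_2F)$ satisfies \eqref{eq:tails}, and Lemma~\ref{lem:atoms} completes the proof.
\end{proof}

\section{Estimates for Poisson semigroup solutions and Theorem~\ref{thm:riesz}}\label{sec:poisson}
For $g\in L^2$, define
\[
v_g(t):=e^{-t\Lambda}g,\qquad w_g:=-\Lambda^{-1}v_g,\qquad U_g:=\gt w_g=(v_g,-R_Hv_g).
\]
The function $v_g$ is smooth in $t>0$ with values in the domain of $H$, and $\partial_t^2v_g=Hv_g$, so it is a weak solution. Since $w_{-\Lambda f}=v_f$, density shows that $w_g$ is one too. Note that $\partial_tU_g=\gt v_g$, and write
\[
\mathcal S_p(g):=\norm{S(t\gt v_g)}_p=\norm{t\partial_tU_g}_{T^p}.
\]
The means of $U_g$ over $W(t,\cdot)$ converge to $U_g(0)$ in $L^2$ as $t\to0$. Hence
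\begin{equation}\label{eq:pointwise}
|g|\le N_*v_g\quad\text{and}\quad|R_Hg|\le N_*U_g\quad\text{almost everywhere}.
\end{equation}

\subsection{Upper bounds}
\begin{prop}\label{prop:above}
If $2\le p<p_+^*$ and $g\in L^2$, then
\[
\norm{N_*v_g}_p+\mathcal S_p(g)\lesssim\norm g_p\quad\text{and}\quad\norm{N_*U_g}_p\lesssim\norm g_p+\norm{R_Hg}_p.
\]
\end{prop}
\begin{proof}
We first prove
\begin{equation}\label{eq:sq}
\norm{\theta(t\Lambda)g}_{T^p}\lesssim\norm g_p\quad(\theta\in\Psi_1),\qquad\norm{t\gm\theta(t\Lambda)g}_{T^p}\lesssim\norm g_p\quad(\theta\in\C\varphi+\Psi_1).
\end{equation}
By Corollary~\ref{cor:carleson}, $F(s):=\psi(s\Lambda)g$ has $\norm F_{T^p}\lesssim\norm g_p$. For $\theta\in\Psi_1$, write
\[
\theta(t\Lambda)g=c\int_0^\infty\theta(t\Lambda)\psi(s\Lambda)F(s)\frac{ds}s.
\]
The functions $\varepsilon^{-1}\theta(z)\psi(\varepsilon z)$ and $\varepsilon^{-1}\theta(\varepsilon z)\psi(z)$, $0<\varepsilon\le1$, are bounded in $\Psi$. So the part $s<t$ is bounded on $T^p$, by Lemma~\ref{lem:schur}(ii) with $r=2$ and $\gamma=1$. For $s>t$, the kernel is $t/s$ times an operator that is $(2,r)$-local at scale $s$, for any $r\in[2,p_+)$. As $p<p_+^*$, we can choose $r$ with $\frac1{p'}<\frac1{r'}+\frac1n$. The same lemma then bounds the adjoint of this part on $T^{p'}$. This proves the first estimate in \eqref{eq:sq}. The second follows for $\theta\in\Psi_1$ by factoring out $t\gm J_t$ and using Lemma~\ref{lem:schur}(iii). For $\theta=\varphi$ it follows from (A) and Corollary~\ref{cor:carleson}.

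Now $ze^{-z}$ and $\theta_1(z):=e^{-z}-\varphi(z)$ lie in $\Psi_1$, and $\theta_2(z):=\theta_1(z)/z$ lies in $-\varphi+\Psi_1$. Thus \eqref{eq:sq} bounds $\mathcal S_p(g)$. Moreover,
\[
v_g=\varphi(t\Lambda)g+\theta_1(t\Lambda)g,\qquad R_Hv_g=R_H\varphi(t\Lambda)g+t\gm\theta_2(t\Lambda)g.
\]
The second terms are controlled by \eqref{eq:sq} and $\norm{N_*F}_p\lesssim\norm F_{T^p}$. By Lemmas~\ref{lem:local}(ii) and \ref{lem:key}, the nontangential maximal functions of the first terms are at most multiples of $M_\rho g$ and $M_\rho(R_Hg)$ for some $\rho<2$.
\end{proof}

\begin{prop}\label{prop:below}
If $0<p\le2$ and $g\in L^2$, then $\norm{N_*U_g}_p\lesssim\mathcal S_p(g)\lesssim\norm{\psi(t\Lambda)g}_{T^p}$.
\end{prop}
\begin{proof}
For $F\in T^2$, put $\pi F:=\int_0^\infty\psi(s\Lambda)F(s)\frac{ds}s$ and $U:=U_{\pi F}$. The map $\pi$ takes both $s\partial_sv_g$ and $\psi(s\Lambda)g$ to fixed non-zero multiples of $g$. So it suffices to show that $F\mapsto N_*U$ and $F\mapsto S(t\partial_tU)$ map $T^p$ to $L^p$. They map $T^2$ to $L^2$ by Proposition~\ref{prop:above}, and we check \eqref{eq:tails}.

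Let $F$ be supported in $(0,\ell)\times B$, where $B=B(x_0,\ell)$. For $j\ge3$, put $D:=2^{j-1}\ell$ and $\Omega:=\{(t,y):t+|y-x_0|\ge D\}$. This set contains the cones and Whitney boxes based at points outside $2^jB$. Let $\tau:=s+t$. The functions $(\tau/s)^{N+2}e^{-tz/\tau}\psi(sz/\tau)$ are bounded in $\Psi$, so $(\tau/s)^{N+2}\tau\gt e^{-t\Lambda}\psi(s\Lambda)$ is local at scale $\tau$. The slice $\Omega_t$ satisfies $\tau+\dist(\Omega_t,B)\gtrsim D+t$. Therefore
\[
\norm{\partial_tU(t)}_{L^2(\Omega_t)}\lesssim\int_0^\ell\frac1\tau\Big(\frac s\tau\Big)^{N+2}\Big(\frac\tau{D+t}\Big)^{N+1}\norm{F(s)}_2\frac{ds}s\lesssim\frac{\ell^N\norm F_{T^2}}{(D+t)^{N+1}}.
\]
Squaring and integrating against $t\,dt$ gives \eqref{eq:tails} for $S(t\partial_tU)$. Integrating against $dt$ shows that $k:=\int_0^\infty\ind_\Omega|\partial_tU|\,dt$ has $\norm k_2\lesssim2^{-jN}\norm F_{T^2}$. Since $U(t)\to0$ in $L^2$ as $t\to\infty$, we have $|U(t,y)|\le k(y)$ on $\Omega$. Hence $N_*U\le M_2k$ outside $2^jB$, and $M_2$ is of weak type $(2,2)$.
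\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz} for $p\le2$]
The case $p=2$ is (A). For $p<2$, combine \eqref{eq:pointwise} with Propositions~\ref{prop:below} and \ref{prop:analysis}(i).
\end{proof}

\subsection{Reverse bounds}\label{sec:reverse}
\begin{prop}\label{prop:dual}
Let $g\in L^2$ and $2\le p<\infty$. Then $\norm g_p\lesssim\mathcal S_p(g)$. If $p<p_+$, then also $\norm g_p\lesssim\norm{R_Hg}_p$.
\end{prop}
\begin{proof}
By (A) we may assume $p>2$. Let $h\in L^2\cap L^{p'}$, $\tilde v(t):=e^{-t(\bar bH_0)^{1/2}}h$ and $I(t):=\langle b^{-1}v_g(t),\tilde v(t)\rangle$. Then
\[
I''=\langle\mathcal A\gm v_g,\gm\tilde v\rangle+2\langle b^{-1}\partial_tv_g,\partial_t\tilde v\rangle+\langle\gm v_g,\gm\tilde v\rangle.
\]
By the functional calculus, $I$ vanishes at $\infty$ and $tI'$ vanishes at $0$ and $\infty$. Hence
\[
|\langle b^{-1}g,h\rangle|=\Big|\int_0^\infty tI''(t)\,dt\Big|\lesssim\mathcal S_p(g)\norm{S(t\gt\tilde v)}_{p'}\lesssim\mathcal S_p(g)\norm h_{p'}.
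\]
The last step uses Propositions~\ref{prop:below} and \ref{prop:analysis}(i) for $\bar bH_0$, which Lemma~\ref{lem:model} permits.

Next, $\langle b^{-1}g,h\rangle=\langle\mathcal AR_Hg,R_{H^\sharp}h\rangle$. Indeed, both sides equal $\langle Lf,k\rangle$ if $g=\Lambda f$ and $h=(H^\sharp)^{1/2}k$ with $f$ in the domain of $H$, and such pairs are dense. If $p<p_+$, then $R_{H^\sharp}$ is bounded on $L^{p'}$ by Theorem~\ref{thm:riesz}. This gives the second claim.
\end{proof}

\begin{prop}\label{prop:rev}
If $\frac n{n+\delta/2}<p\le1$, $g\in L^2$ and $f\in\V^{1,2}$, then
\[
\norm{b^{-1}g}_{H^p_V}\lesssim\norm{N_*v_g}_p\quad\text{and}\quad\norm{\gm f}_{H^p_V}\lesssim\norm{N_*(\gt v_f)}_p.
\]
\end{prop}
\begin{proof}
The hypothesis says that $\frac1p<\frac1{(2q)'}+\frac1n$. Choose $r\in((2q)',2)$ and $\rho<p$ with $\frac n\rho-\frac nr<1$. Let $X_1,\dots,X_{n+1}$ be the components of $\gm$, so that formally $X_i^*=\pm X_i$.

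The family $tX_ie^{-t^2H_0/2}$ is local, as one sees by factoring out $tX_i(1+t^2H_0)^{-1}$. It is bounded on $L^{2q}$ by (B) and analyticity of the heat semigroup. Hence it is $(r',r')$-local. Taking adjoints and composing with $e^{-t^2H_0/2}$ shows that $te^{-t^2H_0}X_i$ is $(r,\infty)$-local.

Suppose that $Y$ and $G=(G_i)$ are bounded $L^2$-valued functions on $(0,\infty)$ with
\begin{equation}\label{eq:decomp}
h=Y(\tau)+\sum_iX_i\int_0^\tau G_i(s)\,ds\qquad\text{for all }\tau>0.
\end{equation}
Average over $\tau\in(\frac t2,t)$ and split the integral at the points $2^{-k}t$. This gives
\[
h=Y_t+\sum_i\sum_{k\ge0}2^{-k}tX_iG_{i,k},\qquad E_tY_t\lesssim N_*Y,\qquad E_{2^{-k}t}G_{i,k}\lesssim N_*G.
\]
Apply $e^{-t^2H_0}$ and Lemma~\ref{lem:schur}(i). As $\sum_k2^{-k}2^{k(n/\rho-n/r)}<\infty$, we obtain
\[
\mathcal M_Vh\lesssim M_\rho(N_*Y)+M_\rho(N_*G),\quad\text{so}\quad\norm h_{H^p_V}\lesssim\norm{N_*Y}_p+\norm{N_*G}_p.
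\]
The two identities
\begin{align*}
b^{-1}g&=b^{-1}\big(v_g(\tau)-\tau\partial_tv_g(\tau)\big)+\gm^*\int_0^\tau s\mathcal A\gm v_g(s)\,ds,\\
X_if&=X_iv_f(\tau)-X_i\int_0^\tau\partial_sv_f(s)\,ds
\end{align*}
have the form \eqref{eq:decomp}. For the first we also use $\norm{N_*(t\gt v_g)}_p\lesssim\norm{N_*v_g}_p$, which follows from (E) and (C).
\end{proof}

\section{Solvability and estimates for Theorems~\ref{thm:D} and \ref{thm:R}}\label{sec:exist}
We recall an observation of Kenig--Pipher \cite{KP}. By Poincar\'e's inequality, the means of $u$ over the overlapping boxes $W(t,x)$ and $W(\frac t2,x)$ differ by at most a multiple of $tN_*(\nabla_{t,x}u)(x)$. Wherever this is finite, the means converge to some $u_0(x)$ as $t\to0$, and
\begin{equation}\label{eq:trace}
\norm{u-u_0(x)}_{2,W(t,x)}\lesssim tN_*(\nabla_{t,x}u)(x)\qquad(t>0).
\end{equation}
If $f\in\V^{1,2}$, then $\gt v_f=U_{-\Lambda f}$. So Proposition~\ref{prop:above} with $p=2$ shows that $v_f$ has a trace, and the trace is $f$ by continuity in $L^2$. Further, if $u_k$ has trace $f_k$, then almost everywhere
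\begin{equation}\label{eq:limit}
\limsup_{t\to0}\norm{u-f(x)}_{1,W(t,x)}\le N_*(u-u_k)(x)+|f(x)-f_k(x)|.
\end{equation}
By density, it follows that $v_f$ has trace $f$ for every $f\in L^2$.

\subsection{The Dirichlet problem}
First let the datum $f$ lie in $L^2$, and take $u=v_f$. If $p<2$, then
\[
\norm{b^{-1}f}_{H^p_V}\lesssim\norm{N_*v_f}_p\le\norm{N_*U_f}_p\lesssim\mathcal S_p(f)\lesssim\norm{b^{-1}f}_{H^p_V}.
\]
The first step is \eqref{eq:pointwise} for $p>1$ and Proposition~\ref{prop:rev} for $p=1$. The last two are Propositions~\ref{prop:below} and \ref{prop:analysis}(i). If $p\ge2$, the required equivalences follow from \eqref{eq:pointwise} and Propositions~\ref{prop:above} and \ref{prop:dual}.

A general datum is the $L^p$ limit of a sequence of such data $f_k$ that is Cauchy in $bH^p_V$. By the estimates for differences, $v_{f_k}$ converges in the norm $\norm{N_*\cdot}_p$ and $t\gt v_{f_k}$ converges in $T^p$. Both imply convergence in $L^2_{\rm loc}$. So the limit is a weak solution satisfying the estimates, and it has trace $f$ by \eqref{eq:limit}.\qed

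\subsection{The Regularity problem}
First let $f\in C_c^\infty$ if $p>1$, and $f\in\V^{1,2}$ if $p\le1$. Take $u=v_f$ and $g=-\Lambda f$, so that $\gt u=U_g$, $\partial_tu=v_g$ and $R_Hg=-\gm f$. If $p<2$, Propositions~\ref{prop:below} and \ref{prop:analysis}(ii) give
\[
\norm{N_*U_g}_p\lesssim\mathcal S_p(g)\lesssim\norm{\Lambda_0f}_{H^p_V}.
\]
For $p>1$, the right side is at most a multiple of $\norm{\gm f}_p\le\norm{N_*U_g}_p$, by \eqref{eq:H0rev} and \eqref{eq:pointwise}. For $p\in\mathcal I(V)$ with $p>\frac n{n+\delta/2}$, it is at most a multiple of $\norm{\gm f}_{H^p_V}\lesssim\norm{N_*U_g}_p$, by Proposition~\ref{prop:rev}. If $2\le p<q_+\le p_+$, then $\norm g_p\eqsim\norm{\gm f}_p$ by Theorem~\ref{thm:riesz} and Proposition~\ref{prop:dual}. The equivalences then follow from \eqref{eq:pointwise} and Propositions~\ref{prop:above} and \ref{prop:dual}.

Approximate a general datum by such $f_k$, using Lemma~\ref{lem:FP}(ii) or the definition of $\dot H^{1,p}_V$. Let $u_k$ be the corresponding solutions, noting that constants are solutions when $V\equiv0$. Along a subsequence, $f_k(x)\to f(x)$ and $N_*(\gt(u_k-u_l))(x)\to0$ for almost every $x$. By \eqref{eq:trace} for $u_k-u_l$, both $u_k$ and $\gt u_k$ converge in $L^2_{\rm loc}$. The limit $u$ is a weak solution. The estimates pass to the limit, and so does \eqref{eq:trace}, with $u_0=f$.\qed

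\section{Uniqueness for Theorems~\ref{thm:D} and \ref{thm:R}}\label{sec:unique}
\subsection{A Liouville property}
\begin{lem}\label{lem:liouville}
Let $v$ be a weak solution in $\Hn$. Suppose that there are $N$ and a bounded function $\varepsilon(t)$, tending to $0$ as $t\to0$, such that
\[
\fint_t^{3t/2}\norm{v(s)}_{L^2(B(0,R))}\,ds\le\varepsilon(t)(1+R+t)^N\qquad(t,R>0).
\]
Then $v$ is an odd polynomial in $t$, with coefficients in $L^2_{\rm loc}(\Rn)$.
\end{lem}
\begin{proof}
For $\eta\in C_c^\infty(0,\infty)$, the equation gives
\begin{equation}\label{eq:tested}
L\int_0^\infty\eta v\,dt=b^{-1}\int_0^\infty\eta''v\,dt.
\end{equation}
This remains true for odd $\eta\in C_c^\infty(\R)$. To see this, apply it to $\eta_\tau:=\eta\,\chi(\cdot/\tau)$, where $\chi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[\frac32,\infty)$. Since $\eta(0)=0$, the function $\eta_\tau''-\eta''\chi(\cdot/\tau)$ is $O(1/\tau)$, and it is supported in $[\tau,\frac32\tau]$. Its contribution on each ball is therefore $O(\varepsilon(\tau))$. So both integrals converge in $L^2_{\rm loc}(\Rn)$ to those for $\eta$ as $\tau\to0$. By Caccioppoli's inequality for $L$, $\gm\int\eta_\tau v\,dt$ also converges in $L^2_{\rm loc}$.

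Extend $v$ oddly in $t$. Taking odd parts, \eqref{eq:tested} holds with integrals over $\R$ for all $\eta\in C_c^\infty(\R)$. Thus the convolution $w:=\eta*v$ in $t$ is a weak solution in all of $\R^{1+n}$. Its $L^2$ norm on $[-R,R]^{1+n}$ is $O(R^{N+1})$. Applying (E) repeatedly, that of $\partial_t^kw$ is $O(R^{N+1-k})$. So $\partial_t^kw=0$ for $k>N+1$. As $\eta$ is arbitrary, $\partial_t^kv=0$.
\end{proof}

\subsection{The Dirichlet and Regularity problems}
Let $u$ solve $(\mathcal D)_p$ or $(\mathcal R)_p$ with zero datum, and put $\sigma=0$ or $\sigma=1$, respectively. Then $N_*(t^{-\sigma}u)\in L^p$, by \eqref{eq:trace} in the second case. Define
\[
\beta_t(x):=\norm u_{2,(t,3t/2)\times B(x,t/2)}.
\]
We have $\beta_t(x)\lesssim t^\sigma N_*(t^{-\sigma}u)(y)$ whenever $|x-y|<t/2$. Hence
\begin{equation}\label{eq:beta}
\norm{\beta_t}_r\lesssim t^{\sigma+n/r-n/p}\qquad(p\le r\le\infty),
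\end{equation}
first for $r=p$ and $r=\infty$, and then by H\"older's inequality. Also $\norm{\beta_t}_p\to0$ as $t\to0$. For $\sigma=0$ this is dominated convergence, since $\beta_t(x)\lesssim\norm u_{1,W(t,x)}\to0$ almost everywhere by (E).

\emph{Step 1: $u$ is an odd polynomial in $t$.} If $p\ge2$, then Fubini's theorem and H\"older's inequality give
\[
\fint_t^{3t/2}\norm{u(s)}_{L^2(B(0,R))}\,ds\lesssim(R+t)^{n/2-n/p}\norm{\beta_t}_p,
\]
so Lemma~\ref{lem:liouville} applies to $u$.

Let $p<2$. In the same way, $\fint_t^{3t/2}\norm{u(s)}_r^r\,ds\le\norm{\beta_t}_r^r$ for $1\le r\le2$. With $r=2$, this and (E) show that $u\in C^\infty((0,\infty);\V^{1,2})$, and so $\partial_t^2u=Hu$ in $L^2$. Now choose $r=p$ if $\sigma=0$, and $r\in(p\vee p_-\vee1,\,2\wedge p^*)$ if $\sigma=1$. In both cases $\norm{\beta_t}_r\lesssim1+t$ and $\norm{\beta_t}_r\to0$ as $t\to0$. By Lemma~\ref{lem:gain}, $J_1^m$ maps $L^r$ to $L^2$ for some $m$. The weak solution $v:=J_1^mu$ therefore satisfies
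\[
\fint_t^{3t/2}\norm{v(s)}_2\,ds\lesssim\norm{\beta_t}_r.
\]
By Lemma~\ref{lem:liouville}, $v$ is an odd polynomial in $t$. So is $u=(1+\partial_t^2)^mv$.

\emph{Step 2: $u=0$.} Otherwise let $t^dg(x)$ be the leading term of $u$, with $d\ge1$ and $g\neq0$. Since $\partial_t^du$ is a weak solution, $Lg=0$. Equivalence of norms on polynomials of degree at most $d$, together with \eqref{eq:beta}, gives
\[
\sup_x\norm g_{2,B(x,t/2)}\lesssim t^{-d}\norm{\beta_t}_\infty\lesssim t^{\sigma-1-n/p}\qquad(t\ge1).
\]
So $g$ is tempered, and so is $\gm g$ by Caccioppoli's inequality. Lemma~\ref{lem:tempered} gives $g=J_t^mg$ for all $t$ and $m$. By Lemma~\ref{lem:local}(ii) and (L4),
\[
\norm g_{L^r(B(0,t))}\lesssim t^{n/r+\sigma-1-n/p}\qquad(2\le r<p_+,\ t\ge1).
\]
We have $p<p_+^*$ if $\sigma=0$, and $p<q_+\le p_+$ if $\sigma=1$. In either case the exponent is negative for some such $r$. Letting $t\to\infty$ gives $g=0$, a contradiction. This completes the proofs of Theorems~\ref{thm:D} and \ref{thm:R}.\qed

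\section{The Neumann problem and Theorem~\ref{thm:N}}\label{sec:neumann}
\begin{proof}[Proof of Theorem~\ref{thm:N}]
Theorem~\ref{thm:D} applies at the exponent $p$, since $q_+\le p_+$. For a datum $h\in L^2$, put $g:=bh$ and $u:=w_g$. Then $\gt u=U_g$ and $\partial_tu=v_g$, and
\[
\mathcal S_p(g)\eqsim\norm h_{H^p_V}\eqsim\norm{N_*v_g}_p\le\norm{N_*U_g}_p\lesssim\norm h_{H^p_V}.
\]
The last step uses Proposition~\ref{prop:below} if $p\le2$, and Proposition~\ref{prop:above} with Theorem~\ref{thm:riesz} if $p>2$.

Approximate a general datum by such $h_k$. Then $\gt w_{bh_k}$ converges in $L^2_{\rm loc}$. By Poincar\'e's inequality and Lemma~\ref{lem:FP}(i), so does $w_{bh_k}$, after subtracting constants if $V\equiv0$. The limit $u$ is a weak solution satisfying the estimates, and $\partial_tu$ is the solution of $(\mathcal D)_p$ with trace $bh$. By Lebesgue's differentiation theorem for $b^{-1}$, the function $b^{-1}\partial_tu$ has trace $h$.

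For uniqueness, let $u$ solve $(\mathcal N)_p$ with zero datum. Then $\partial_tu$ solves $(\mathcal D)_p$ with zero datum, so $u(t,x)=f(x)$ by Theorem~\ref{thm:D}. It remains to show that $\gm f=0$. If this fails, then $N_*(\gt u)(x)\gtrsim|x|^{-n/2}$ for large $|x|$, which is impossible when $p\le2$. When $p>2$, we have $|\gm f|\le N_*(\gt u)\in L^p$, so $u$ solves $(\mathcal R)_p$ with datum $f\in\dot\V^{1,p}$. Theorem~\ref{thm:R} then gives $\norm{\gm f}_p\eqsim\norm{S(t\gt\partial_tu)}_p=0$.
\end{proof}

\end{document}
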